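\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KQ}{K^{\Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Conj}{\mathrm{Conj}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ld}[1]{\log_p\!\det\nolimits_{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-adic Fuglede--Kadison determinants]{The $p$-adic Fuglede--Kadison determinant for groups which need not be residually finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

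\begin{abstract}
Deninger asked for a $p$-adic Fuglede--Kadison determinant on the invertible matrices over the $p$-adic Banach algebra $c_0(G)$ of a discrete group $G$. We construct a canonical one for every group satisfying the $K$-theoretic Farrell--Jones conjecture. This solves the problem for all hyperbolic groups, CAT(0) groups and virtually solvable groups, with no condition on torsion or on finite quotients. For an arbitrary group we show that the obstruction vanishes at every class with nilpotent Euler class, and that the integral obstruction is an eigenvector of the Frobenius map. This gives determinants for further groups, among them Thompson's group $F$. The problem remains open for arbitrary groups. As applications we prove an approximation theorem and a $p$-adic analogue of the Bass conjecture for Farrell--Jones groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}

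%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Fuglede--Kadison determinant extends the Mahler measure from Laurent polynomials to matrices over an arbitrary group ring. Amnon Besser and Christopher Deninger found a $p$-adic Mahler measure \cite{BD}, and Deninger then raised the problem of extending it to non-commutative groups \cite[Section~4]{D1}. The classical construction rests on positivity and functional calculus, and neither is available over $\Q_p$.

Let $p$ be a prime number and $G$ a discrete group. Let $c_0(G)$ be the Banach algebra of all series $\sum_{g\in G}a_gg$ whose coefficients $a_g\in\Q_p$ tend to zero, and let $c_0(G,\Z_p)$ be its unit ball. For a matrix over $c_0(G)$, let $\tr_e$ denote the coefficient of the unit element in its trace. A matrix $u$ in $1+pM_n(c_0(G,\Z_p))$ is called a \emph{$1$-unit}, and its logarithmic determinant has to be $\tr_e\log u$. The problem is to extend this formula to a homomorphism
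\[
\ld{G}\colon K_1(c_0(G))\longrightarrow\Q_p .
\]
We call such an extension a \emph{determinant for $G$}. An extension to the group $K_1(c_0(G,\Z_p))$ will be called an \emph{integral determinant}.

Deninger constructed an integral determinant when $G$ is countable and residually finite and $K_1(\F_p[G])/\langle G\rangle$ is a torsion group \cite[Theorem~5.1]{D1}; see also \cite{D2}. The second hypothesis can be checked in many cases by means of the Farrell--Jones conjecture, as he pointed out. Our first result removes both hypotheses for the groups which satisfy that conjecture, and it applies after $p$ has been inverted. We call these groups \emph{Farrell--Jones groups} (see Section~\ref{ssc:FJ}).

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:A}
Every Farrell--Jones group has a canonical determinant. It is the coefficient of the unit class in a logarithm
\[
\Log_G\colon K_1(c_0(G))\longrightarrow c_0(\Conj(G))
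\]
which is natural for all homomorphisms between such groups.
\end{thm}

The theorem holds unconditionally for hyperbolic groups, CAT(0) groups and virtually solvable groups. Each of these classes contains groups which are not residually finite; for hyperbolic groups see the recent preprint \cite{OA}.

Our second result concerns groups which are not assumed to satisfy the conjecture. Let $R(G)$ be the intersection of all normal subgroups $N$ such that $G/N$ is a Farrell--Jones group. If $g$ has infinite order, its centraliser $Z_G(g)$ is a central extension of $Z_G(g)/\langle g\rangle$ by $\Z$. This extension has an \emph{Euler class} $\mathfrak{e}_g$ in $H^2(Z_G(g)/\langle g\rangle;\Z_p)$. Consider the following condition.
\begin{quote}
(E)\quad Every $g\neq e$ in $R(G)$ has infinite order, and some cup power of $\mathfrak{e}_g$ is a torsion class.
\end{quote}
A \emph{short $p$-tower} in $G$ is a sequence $(g_m)_{m\geq1}$ in a finitely generated subgroup $H$ such that $g_1$ has order $p$, each $g_{m+1}^p$ is conjugate in $H$ to $g_m$, and the word length of $g_m$ in $H$ is $O(m)$.

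\begin{thm}[$=$Theorem~\ref{thm:second}]\label{thm:B}
\leavevmode
\begin{enumerate}[$(1)$]
\item A group which is locally embeddable into groups satisfying {\upshape(E)} has a determinant.
\item A group without short $p$-towers has an integral determinant.
\end{enumerate}
\end{thm}

Part (1) applies to every group of increasing piecewise linear homeomorphisms of an interval. Part (2) applies whenever the $p$-elements of each finitely generated subgroup have bounded order. \emph{We do not solve Deninger's problem for all groups}, and the determinants of Theorem~\ref{thm:B} are not claimed to be canonical. By Theorem~\ref{thm:A}, a group without a determinant would be a counterexample to the Farrell--Jones conjecture.

The proof of Theorem~\ref{thm:A} also gives information on idempotents.

\begin{cor}[see Corollary~\ref{cor:bass}]
Let $G$ be a Farrell--Jones group and $q$ an idempotent matrix over $c_0(G)$. Then $\tr_e(q)$ is a rational number, and the Hattori--Stallings trace of $q$ is supported on finitely many classes of elements of finite order.
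\end{cor}

We now explain the ideas of the proofs. The obstruction to a determinant consists of the class functions $\tr\log u$, where $u$ is a $1$-unit whose class in $K_1$ is trivial. We call them \emph{periods}. Although $c_0(G)$ is not a group ring, Max Karoubi's localisation--completion sequence expresses its $K_1$ in terms of $1$-units and of the three group rings with coefficients $\Z_p$, $\Q_p$ and $\F_p$. For a Farrell--Jones group we compare these three by Wolfgang L\"uck's equivariant Chern character, define a logarithm on each piece, and patch.

For other groups we study a period one conjugacy class at a time. A nilpotent Euler class forces the corresponding coefficient to vanish. This adapts Beno Eckmann's approach to the Bass conjecture \cite{Ec}. No growth condition is needed, because cochains with values in $\Z_p$ are automatically bounded. In the integral case a period $f$ also satisfies $\Phi f=pf$, where $\Phi$ is induced by $g\mapsto g^p$. For finite $p$-groups the operator $1-\Phi/p$ defines the integral logarithm of Robert Oliver and Martin Taylor \cite[Chapter~6]{Ol}. For infinite groups we use in its place the cyclotomic trace of B\"okstedt, Hsiang and Madsen \cite{BHM}. A non-zero coefficient at the unit class then propagates along a tower of $p$-th roots. Frobenius relations were used in a similar way by Zalesskii and by Linnell for traces of idempotents.

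\medskip
Section~\ref{sc:review} collects the known results which we use, and Section~\ref{sc:period} introduces periods. The main theorems are stated in Section~\ref{sc:main}, where their applications are deduced. The logarithm is constructed in Section~\ref{sc:log}. The two parts of Theorem~\ref{thm:B} are proved in Sections~\ref{sc:euler} and~\ref{sc:frob}.

\tableofcontents

\subsection*{Notation}
The prime $p$ is arbitrary, $v_p$ is the valuation with $v_p(p)=1$, and $\log_p$ is the logarithm on $\overline{\Q}_p^{\times}$ with $\log_p p=0$. For a set $X$, the space $c_0(X)$ consists of the formal sums $\sum_{x\in X}a_xx$ with $a_x\in\Q_p$ tending to zero, and $c_0(X,\Z_p)$ is its unit ball. A map $\pi\colon X\to Y$ induces $\pi_*\colon c_0(X)\to c_0(Y)$ by summation over fibres. We write $\Conj(G)$ for the set of conjugacy classes of $G$, and $f_g$ for the coefficient of $f\in c_0(\Conj(G))$ at the class $[g]$. The map
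\[
\tr\colon M_n(c_0(G))\longrightarrow c_0(\Conj(G))
\]
is the matrix trace followed by the natural projection, and $\tr_g$ is its coefficient at $[g]$. Elementary matrices are denoted by $e_{ij}(a)$. All $K$-groups are written additively, and $\KQ_n=K_n\otimes_{\Z}\Q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of logarithms and of the $K$-theory of group rings}\label{sc:review}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Logarithms of $1$-units and logarithms for finite groups}\label{ssc:logs}

Put $A=c_0(G,\Z_p)$, so that $A/pA=\F_p[G]$ and $A[1/p]=c_0(G)$. The logarithmic series converges on $1$-units. By \cite[Theorem~4.3]{D1}, applied to each trace $\tr_g$, the map $\tr\log$ is a homomorphism on $1+pM_n(A)$ and is invariant under conjugation by $\GL_n(A)$. It kills the matrices $e_{ij}(pa)$ with $a\in A$. Hence it kills the relative elementary group $E(A,pA)$ and induces a homomorphism
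\begin{equation}\label{eq:rel}
\tr\log\colon K_1(A,pA)\longrightarrow c_0(\Conj(G)).
\end{equation}

Suppose that $G$ is finite, and let $v$ be in $K_1(\Q_p[G])$. There is a unique element $\Log_G(v)$ of $\overline{\Q}_p[\Conj(G)]$ such that
\begin{equation}\label{eq:finite}
\chi_{\rho}(\Log_G(v))=\log_p\det\rho(v)
\end{equation}
for every representation $\rho$ of $G$ over $\overline{\Q}_p$, where $\chi_\rho$ is the character of $\rho$. Its coefficients lie in $\Q_p$ by Galois equivariance. The homomorphisms $\Log_G$ are natural for maps between finite groups, and they agree with $\tr\log$ on $1$-units.

\subsection{Localisation and completion}

Let $\Lambda\to\Lambda'$ be a homomorphism of rings without $p$-torsion which induces isomorphisms $\Lambda/p^m\Lambda\cong\Lambda'/p^m\Lambda'$ for all $m$. Karoubi's theorem \cite[Proposition~V.7.5]{Wei} gives a Mayer--Vietoris sequence for the square formed by $\Lambda$, $\Lambda'$, $\Lambda[1/p]$ and $\Lambda'[1/p]$. For $\Z_p[G]\to A$ we obtain the exact sequence
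\begin{multline}\label{eq:MV}
K_1(\Z_p[G])\to K_1(\Q_p[G])\oplus K_1(A)\to K_1(c_0(G))\\
\to K_0(\Z_p[G])\to K_0(\Q_p[G])\oplus K_0(A).
\end{multline}

\subsection{Farrell--Jones groups}\label{ssc:FJ}

A \emph{Farrell--Jones group} is a group which satisfies the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories. This class contains the hyperbolic groups \cite{BLR1}, the groups acting properly, cocompactly and isometrically on finite-dimensional CAT(0) spaces \cite{BL,We1}, the virtually solvable groups \cite{We2} and the mapping class groups \cite{BB}. It is closed under subgroups and finite direct products (see \cite{BL}).

We use the conjecture only through the next theorem. For a finite cyclic subgroup $C$ of $G$, let $Z_G(C)$ be its centraliser and let $W_G(C)$ be the finite group $N_G(C)/Z_G(C)$. Let $\theta_C$ be the idempotent of the rational Burnside ring of $C$ whose mark is $1$ at $C$ and $0$ at every proper subgroup.

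\begin{thm}[L\"uck, L\"uck--Steimle]\label{thm:chern}
Let $G$ be a Farrell--Jones group and let $k$ be one of $\Z_p$, $\Q_p$ and $\F_p$. There is an isomorphism
\begin{equation}\label{eq:chern}
\bigoplus_{i+j=n}\ \bigoplus_{(C)}H_i(Z_G(C);\Q)\otimes_{\Q[W_G(C)]}\theta_C\KQ_j(k[C])\xrightarrow{\ \sim\ }\KQ_n(k[G]),
\end{equation}
natural in $k$, where $(C)$ runs over the conjugacy classes of finite cyclic subgroups.
\end{thm}

The left-hand side computes the rationalised source of the assembly map for the family of finite subgroups; see \cite{Lu} and the introduction of \cite{LR}. For regular coefficient rings, passing from virtually cyclic to finite subgroups makes no difference rationally \cite{LS}.

The map \eqref{eq:chern} is given by external products. For $n=1$ this means the following. On the summands with $i=0$ it is induced by the inclusion of $C$. On those with $i=1$ it is, up to sign, the restriction of the pairing which sends an element $z$ of $Z_G(C)$ and an idempotent $q$ of $k[C]$ to the class of the unit
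\[
m(z,q)=zq+1-q .
\]
We call these units \emph{monomials} over $k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The method of periods}\label{sc:period}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{defn}[periods]
A \emph{period} of $G$ is an element $\tr\log u$ of $c_0(\Conj(G))$, where $u$ is a $1$-unit whose class in $K_1(c_0(G))$ vanishes. It is an \emph{integral period} if $u$ can be chosen with trivial class in $K_1(c_0(G,\Z_p))$.
\end{defn}

A group homomorphism carries periods to periods.

\begin{lem}\label{lem:criterion}
A group has a determinant $($resp.\ an integral determinant$)$ if and only if $f_e=0$ for each of its periods $($resp.\ integral periods$)$ $f$.
\end{lem}

\begin{proof}
The condition says that $\tr_e\log$ factors through the subgroup of $K_1$ formed by the classes of $1$-units. Since $\Q_p$ is divisible, a homomorphism from this subgroup to $\Q_p$ extends to the whole group.
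\end{proof}

Recall that $G$ is \emph{locally embeddable} into a class of groups if every finite subset $X$ of $G$ admits an injection $\iota$ into a group of the class such that $\iota(xy)=\iota(x)\iota(y)$ whenever $x$, $y$ and $xy$ lie in $X$.

\begin{lem}\label{lem:local}
A group which is locally embeddable into groups having determinants has a determinant.
\end{lem}

\begin{proof}
Let $u=\prod_{s=1}^r e_{i_sj_s}(b_s)$ be a $1$-unit, with $b_s$ in $c_0(G)$, and fix $N\geq1$. Replace each $b_s$ by a sufficiently close element $b'_s$ of $\Q_p[G]$. The new product has the form $u'=1+pa$ with $a$ a matrix over $\Z_p[G]$, and $\tr_e\log u'\equiv\tr_e\log u\pmod{p^N}$.

Since $v_p(p^m/m)\geq m/2$, the value of $\tr_e\log u'$ modulo $p^N$ depends only on the numbers $\tr_e(a^m)$ with $m\leq2N$. Let $X$ be the set of all products of at most $2Nr$ elements of the supports of the $b'_s$, including the empty product. Choose $\iota\colon X\to G'$ as above, where $G'$ has a determinant, and extend $\iota$ linearly. Then
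\[
\prod_s e_{i_sj_s}(\iota(b'_s))=1+p\,\iota(a),\qquad \tr_e(\iota(a)^m)=\tr_e(a^m)\quad(m\leq2N).
\]
Lemma~\ref{lem:criterion} for $G'$ gives $\tr_e\log(1+p\,\iota(a))=0$. Thus $\tr_e\log u\equiv0\pmod{p^N}$ for every $N$, and Lemma~\ref{lem:criterion} applies to $G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorems and their applications}\label{sc:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The main theorems}

\begin{thm}\label{thm:main}
There is a unique family of homomorphisms
\[
\Log_G\colon K_1(c_0(G))\longrightarrow c_0(\Conj(G)),
\]
indexed by the Farrell--Jones groups $G$, with the following properties.
\begin{enumerate}[$(1)$]
\item It is natural for group homomorphisms.
\item One has $\Log_G(u)=\tr\log u$ for every $1$-unit $u$.
\item For finite $G$ it is given by \eqref{eq:finite}.
\end{enumerate}
In particular $\ld{G}(v)=\Log_G(v)_e$ is a determinant for $G$. Moreover $\KQ_1(c_0(G))$ is spanned by the $1$-units, the monomials over $\Q_p$, and the units of $\Q_p[C]$ for the finite cyclic subgroups $C$ of $G$.
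\end{thm}

\begin{thm}\label{thm:second}
\leavevmode
\begin{enumerate}[$(1)$]
\item A group which is locally embeddable into groups satisfying {\upshape(E)} has a determinant.
\item A group without short $p$-towers has an integral determinant.
\end{enumerate}
\end{thm}

\begin{cor}
Every group of increasing piecewise linear homeomorphisms of $[0,1]$, each with finitely many break points, has a determinant. In particular Thompson's group $F$ has one.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:second}~(1) it is enough to check (E) for a finitely generated group $G$ of this kind. Its slopes lie in a free abelian group $D$ of finite rank. Let $g\neq e$, and let $x$ be the infimum of the points moved by $g$. The centraliser of $g$ fixes $x$. The right derivative at $x$ is therefore a homomorphism $Z_G(g)\to D$, and it is non-trivial on $g$. Hence $g$ has infinite order, and there is a homomorphism $\lambda\colon Z_G(g)\to\Z$ with $\lambda(g)\neq0$. The five-term exact sequence gives $\lambda(g)\mathfrak{e}_g=0$.
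\end{proof}

\subsection{Applications to approximation and to idempotents}

\begin{cor}\label{cor:approx}
Let $G$ be a Farrell--Jones group.
\begin{enumerate}[$(1)$]
\item If $H$ is a subgroup of $G$, then $\ld{G}$ restricts to $\ld{H}$ on $\GL_n(c_0(H))$.
\item Let $N_1,N_2,\dots$ be normal subgroups with Farrell--Jones quotients, and suppose that each $g\neq e$ lies in only finitely many of them. For $v$ in $\GL_n(c_0(G))$ with images $v_i$ in $\GL_n(c_0(G/N_i))$, one has
\[
\ld{G}(v)=\lim_{i\to\infty}\ld{G/N_i}(v_i).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Claim (1) follows from naturality, since only the unit class of $H$ maps to the unit class of $G$. For (2) put $f=\Log_G(v)$. Naturality gives $\ld{G/N_i}(v_i)=\sum_{[g]\subseteq N_i}f_g$. This sum tends to $f_e$ because the coefficients of $f$ tend to zero.
\end{proof}

For $G=\Z^d$ and the subgroups $m\Z^d$ with $m$ prime to $p$, the limit in (2) is the Shnirelman integral of $\log_p\det v$. Thus $\ld{G}$ does extend the $p$-adic Mahler measure of \cite{BD}.

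\begin{cor}\label{cor:bass}
Let $G$ be a Farrell--Jones group and $q$ an idempotent matrix over $c_0(G)$. Then $\tr(q)$ is a finite $\Q$-linear combination of traces of idempotents of the algebras $\Q_p[C]$, where $C$ runs over the finite cyclic subgroups. In particular $\tr(q)$ is supported on finitely many classes of finite order, and $\tr_e(q)$ is rational.
\end{cor}

\begin{proof}
Let $G'=G\times\langle t\rangle$ with $t$ of infinite order. Let $\partial$ be the continuous derivation of $c_0(G')$ with $\partial(gt^l)=l\,gt^l$. For an invertible matrix $v$, let $w(v)\in c_0(\Conj(G))$ be the part of $\tr(v^{-1}\partial v)$ of degree $0$ in $t$. This defines a homomorphism $w$ on $K_1(c_0(G'))$, and $w(tq+1-q)=\tr(q)$.

We evaluate $w$ on the spanning set of Theorem~\ref{thm:main} for $G'$. For a $1$-unit $u$ we have $\tr(u^{-1}\partial u)=\tr(\partial\log u)$, which has no part of degree $0$. The finite subgroups of $G'$ lie in $G$, so $w$ kills their units. Finally $w(m(z,q'))=l\tr(q')$ if $z$ has degree $l$ in $t$. This proves the first claim. The last one follows because $\tr_e(q')=\dim(q'\Q_p[C])/|C|$.
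\end{proof}

\begin{rem}
The corresponding deduction for uncompleted group rings is due to Bartels, L\"uck and Reich \cite{BLR2}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the logarithm}\label{sc:log}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $G$ is a Farrell--Jones group and $A=c_0(G,\Z_p)$.

\subsection{Comparison of three coefficient rings}

Let $C$ be a finite cyclic group. The ring $\Z_p[C]$ is a product of complete local rings of dimension one, and the rings $\Q_p[C]$ and $\F_p[C]$ are artinian. We use the following standard facts (see \cite{Bass,Wei}, and \cite{Ca} for the negative $K$-groups of $\Z_p[C]$).
\begin{enumerate}[(a)]
\item The negative $K$-groups of all three rings vanish.
\item The map $K_0(\Z_p[C])\to K_0(\F_p[C])$ is bijective, and the groups $K_1(\F_p[C])$ and $K_2(\F_p[C])$ are finite.
\item For each of the three rings, $K_1$ is the unit group and $K_0$ is free on the primitive idempotents. Hence $K_j(\Z_p[C])\to K_j(\Q_p[C])$ is injective for $j=0,1$.
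\end{enumerate}
By (a), Theorem~\ref{thm:chern} gives a decomposition
\[
\KQ_1(k[G])=T_k\oplus M_k ,
\]
where $T_k$ collects the summands with $i=0$ and $M_k$ those with $i=1$. The same theorem, applied to $C$, shows that
\begin{equation}\label{eq:span}
\KQ_j(k[C])\ \text{ is spanned by the images of }\ \theta_{C'}\KQ_j(k[C'])\quad(C'\subseteq C).
\end{equation}
An element which centralises $C$ centralises every $C'$. Thus $T_k$ is the span of the units of all the rings $k[C]$, and $M_k$ is the span of all monomials over $k$.

\begin{lem}\label{lem:compare}
\leavevmode
\begin{enumerate}[$(1)$]
\item The map $\KQ_2(\Z_p[G])\to\KQ_2(\F_p[G])$ is surjective.
\item The map $M_{\Z_p}\to\KQ_1(\F_p[G])$ is bijective.
\item The map $\KQ_0(\Z_p[G])\to\KQ_0(\Q_p[G])$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=\F_p$, only the summands with $j=0$ in \eqref{eq:chern} are non-zero, by (a) and (b). By (b) the summands with $j=0$ for $k=\Z_p$ map isomorphically onto them. This gives (1) and (2). Multiplication by $\theta_C$ is exact, and so is the tensor product over the semisimple ring $\Q[W_G(C)]$. Hence (3) follows from (a) and (c).
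\end{proof}

\begin{prop}\label{prop:structure}
The natural maps give an isomorphism
\begin{equation}\label{eq:integral}
\KQ_1(A,pA)\oplus M_{\Z_p}\xrightarrow{\ \sim\ }\KQ_1(A)
\end{equation}
and an exact sequence
\begin{equation}\label{eq:pushout}
\KQ_1(\Z_p[G])\to\KQ_1(\Q_p[G])\oplus\KQ_1(A)\to\KQ_1(c_0(G))\to0 .
\end{equation}
\end{prop}

\begin{proof}
Consider the exact sequence
\[
\KQ_2(A)\to\KQ_2(\F_p[G])\to\KQ_1(A,pA)\to\KQ_1(A)\to\KQ_1(\F_p[G]).
\]
Reduction modulo $p$ on $\Z_p[G]$ factors through $A$, so the first map is surjective by Lemma~\ref{lem:compare}~(1). The third map is therefore injective. By Lemma~\ref{lem:compare}~(2), the image of $M_{\Z_p}$ splits the last map. This proves \eqref{eq:integral}. The sequence \eqref{eq:pushout} follows from \eqref{eq:MV} and Lemma~\ref{lem:compare}~(3).
\end{proof}

\subsection{Patching}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
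The assertion on the spanning set follows from Proposition~\ref{prop:structure}.

\medskip\noindent\textbf{Existence.}
Let $\iota_C$ denote the inclusion of a finite cyclic subgroup $C$ into $G$. Define
\[
\ell_1\colon\KQ_1(\Q_p[G])\to c_0(\Conj(G))
\]
to be zero on $M_{\Q_p}$ and to be induced by $(\iota_C)_*\Log_C$ on the summand of $T_{\Q_p}$ indexed by $(C)$. This is well defined, because $\Log_C$ is natural and conjugation acts trivially on $\Conj(G)$. By \eqref{eq:span} and the naturality of \eqref{eq:finite}, the equation
\begin{equation}\label{eq:ell}
\ell_1((\iota_C)_*v)=(\iota_C)_*\Log_C(v)
\end{equation}
holds for every finite cyclic subgroup $C$ and every unit $v$ of $\Q_p[C]$.

Using \eqref{eq:integral}, define $\ell_2\colon\KQ_1(A)\to c_0(\Conj(G))$ to be the map \eqref{eq:rel} on the first summand and zero on the second.

We claim that $\ell_1$ and $\ell_2$ agree on $\KQ_1(\Z_p[G])=T_{\Z_p}\oplus M_{\Z_p}$. Both vanish on $M_{\Z_p}$. If $v$ is a unit of $\Z_p[C]$, then $v^r$ is a $1$-unit for some $r\geq1$, since $\F_p[C]$ is finite. By \eqref{eq:ell}, both maps send $v$ to $r^{-1}\tr\log v^r$. This proves the claim.

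By \eqref{eq:pushout}, the maps $\ell_1$ and $\ell_2$ patch to a homomorphism $\Log_G$. It equals $\tr\log$ on $1$-units, it is given by \eqref{eq:ell} on the units of finite cyclic subgroups, and it kills monomials. A group homomorphism preserves each of these three kinds of element and is compatible with the three formulae. This gives (1) and (2).

If $G$ is finite, every monomial has finite order. The map \eqref{eq:finite} then satisfies the same three formulae, which gives (3).

\medskip\noindent\textbf{Uniqueness.}
Properties (1)--(3) prescribe the values on $1$-units and on the units of finite cyclic subgroups. Every monomial is the image of a monomial $m$ of the group $\Z\times C$ under a homomorphism $\Z\times C\to G$. In each finite quotient of $\Z\times C$ the image of $m$ has finite order. By (1), the element $\Log_{\Z\times C}(m)$ therefore has image zero for each finite quotient.

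An element of $c_0(\Z\times C)$ with this property is zero, since each of its coefficients is a limit of sums over cosets of subgroups of finite index. Thus the values on monomials are prescribed as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of periods I ---Euler classes---}\label{sc:euler}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $G$ is an arbitrary group.

\subsection{Two facts from cyclic homology}

Let $(\overline{C}_*,b,B)$ be the normalised Hochschild complex, equipped with Connes' operator $B$.

The first fact is Dan Burghelea's theorem \cite{Bu}; see also \cite[Chapter~7]{Lo}. The cyclic cohomology of $\Z[G]$ with values in $\Z_p$ is a product indexed by $\Conj(G)$. If $g$ has infinite order, the factor at $[g]$ is $H^*(Z_G(g)/\langle g\rangle;\Z_p)$. The trace $\tr_g$ corresponds to $1$, and the periodicity operator $S$ corresponds, up to sign, to the cup product with $\mathfrak{e}_g$.

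The second fact is the homotopy formula for the odd Chern character \cite[Section~3]{Ge}. For an invertible matrix $v$ put
\[
\ch(v)=\sum_{j\geq0}(-1)^jj!\,\mathrm{Tr}\bigl((v^{-1}\otimes v)^{\otimes(j+1)}\bigr)\in\prod_{j\geq0}\overline{C}_{2j+1},
\]
where $\mathrm{Tr}$ is the generalised matrix trace. For a family $v_t$ one has
\begin{equation}\label{eq:homotopy}
\frac{d}{dt}\ch(v_t)=(b+B)\,\widetilde{\ch}(v_t,\dot v_t).
\end{equation}
Here $\widetilde{\ch}(v_t,\dot v_t)$ is an even chain whose component of degree $0$ is $\mathrm{Tr}(v_t^{-1}\dot v_t)$. In each degree, \eqref{eq:homotopy} is a formal identity with integer coefficients among tensors of words in $v_t$, $v_t^{-1}$ and $\dot v_t$. It is therefore valid for $p$-adic algebras too.

\subsection{Transgression}

\begin{prop}\label{prop:euler}
Let $g$ be an element of infinite order such that some cup power of $\mathfrak{e}_g$ is torsion. Then $f_g=0$ for every period $f$ of $G$.
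\end{prop}

\begin{proof}
By Burghelea's theorem, $N\cdot S^k\tr_g$ is a coboundary for some positive integers $N$ and $k$. Thus there are $\Z_p$-valued functionals $\psi_1,\psi_3,\dots,\psi_{2k-1}$ on the groups $\overline{C}_{2j-1}(\Z[G])$ whose sum $\psi$ satisfies
\begin{equation}\label{eq:psi}
\psi\circ(b+B)=N\tr_g
\end{equation}
on all even chains. The right-hand side is understood to vanish in positive degrees.

The values of the $\psi_{2j-1}$ on tuples of group elements lie in $\Z_p$. Hence they extend to continuous multilinear forms on $c_0(G)$, and \eqref{eq:psi} persists by continuity. For $v$ in $\GL_n(c_0(G))$ set $L(v)=\psi(\ch(v))$, which is a finite sum. We have $L(1)=0$, since the complex is normalised.

Suppose that $v_t$ and $v_t^{-1}$ are power series in $t$ whose coefficients tend to zero. Then $L(v_t)$ is such a series as well, and \eqref{eq:homotopy} and \eqref{eq:psi} give
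\begin{equation}\label{eq:derivative}
\frac{d}{dt}L(v_t)=N\tr_g(v_t^{-1}\dot v_t).
\end{equation}

Now let $f=\tr\log u$, where $u=\prod_s e_{i_sj_s}(b_s)$ is a $1$-unit. We join $1$ to $u$ in two ways.

First take $v_t=\prod_s e_{i_sj_s}(tb_s)$. Then $v_t^{-1}\dot v_t$ is a sum of conjugates of matrices with zero diagonal. By \eqref{eq:derivative} the polynomial $L(v_t)$ is constant, so $L(u)=0$.

Next take $v_t=1+t(u-1)$. By \eqref{eq:derivative}, the power series $L(v_t)$ and $N\tr_g\log v_t$ have the same derivative. Both vanish at $t=0$ and converge at $t=1$, so $L(u)=Nf_g$. Hence $f_g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:second}$~$(1)$]
By Lemma~\ref{lem:local} we may assume that $G$ satisfies (E). Let $f$ be a period. If $G/N$ is a Farrell--Jones group, then all its periods vanish by Theorem~\ref{thm:main}~(2). In particular
\[
\sum_{[g]\subseteq N}f_g=0 .
\]
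The family of such subgroups $N$ is closed under finite intersections. Hence any finite set of classes outside $R(G)$ is avoided by one of them. Since the coefficients of $f$ tend to zero, it follows that $\sum_{[g]\subseteq R(G)}f_g=0$.

By (E) and Proposition~\ref{prop:euler}, every term with $g\neq e$ in this sum vanishes. Thus $f_e=0$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of periods II ---the Frobenius relation---}\label{sc:frob}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The integral logarithm of an infinite group}

Let $\Phi$ be the endomorphism of $c_0(\Conj(G))$ induced by $[g]\mapsto[g^p]$. Let $\mathcal{L}$ be the free loop space of $BG$, and let $\varphi$ be its self-map which traverses a loop $p$ times. After $p$-completion there is a commutative square of spectra
\begin{equation}\label{eq:square}
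\begin{CD}
TC(\mathbb{S}[G]) @>>> \Sigma(\Sigma^{\infty}_+\mathcal{L})_{hS^1}\\
@VVV @VV{\mathrm{transfer}}V\\
\Sigma^{\infty}_+\mathcal{L} @>{1-\varphi}>> \Sigma^{\infty}_+\mathcal{L}
\end{CD}
\end{equation}
which is natural in $G$; see \cite[Section~5]{BHM} and \cite[Section~IV.3]{NS}. The left arrow is the canonical map to $THH(\mathbb{S}[G])=\Sigma^\infty_+\mathcal{L}$.

The $p$-completion of $\mathbb{S}[G]$ is a connective ring spectrum with $\pi_0$ equal to $c_0(G,\Z_p)$. Its $K_1$ is therefore $K_1(c_0(G,\Z_p))$. Its $p$-completed $THH$ and $TC$ agree with those of $\mathbb{S}[G]$. The cyclotomic trace, followed by the top arrow of \eqref{eq:square}, thus induces on $\pi_1$ a natural homomorphism
\[
\Gamma_G\colon K_1(c_0(G,\Z_p))\longrightarrow c_0(\Conj(G),\Z_p).
\]

On passing from $\Sigma^\infty_+\mathcal{L}$ to its $p$-completed homology, the trace map becomes the Dennis trace $D(u)=\mathrm{Tr}(u^{-1}\otimes u)$. The transfer becomes Connes' operator $B$, up to sign. We fix the sign of $\Gamma_G$ so that
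\begin{equation}\label{eq:BGamma}
B\,\Gamma_G(u)=(1-\varphi_*)D(u).
\end{equation}

\begin{lem}\label{lem:Gamma}
For every $1$-unit $u$ there is an element $c$ of $\Q_p$ such that
\[
\Gamma_G(u)=\Bigl(1-\frac{\Phi}{p}\Bigr)\tr\log u+c\,[e].
\]
\end{lem}

\begin{proof}
The group $G$ is a quotient of a free group, and $u$ lifts to a $1$-unit over that free group. By naturality we may assume that $G$ is free.

The homology of $\mathcal{L}$ is then free abelian and concentrated in degrees $0$ and $1$. Hence \eqref{eq:BGamma} takes place in the $p$-adic completion of
\[
H_1(\mathcal{L};\Z)=\bigoplus_{[g]}Z_G(g)^{\mathrm{ab}},
\]
which is torsion-free and Hausdorff. Write $(g,x)$ for the class of $x$ in the summand at $[g]$. Then $B[g]=(g,g)$ and $\varphi_*(g,x)=(g^p,x)$. It follows that
\[
B\Phi=p\,\varphi_*B .
\]
For $g\neq e$ the centraliser of $g$ is infinite cyclic, so $(g,g)\neq0$. The kernel of $B$ on $c_0(\Conj(G))$ is therefore $\Q_p[e]$.

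Write $u=1+a$. The Hochschild cycle $B\,\mathrm{Tr}(a^m)$ is homologous to $m\,\mathrm{Tr}(a^{m-1}\otimes a)$. Summing the logarithmic series gives $B\tr\log u=D(u)$. Hence
\[
B\Bigl(1-\frac{\Phi}{p}\Bigr)\tr\log u=(1-\varphi_*)D(u)=B\,\Gamma_G(u),
\]
and the lemma follows.
\end{proof}

\begin{prop}\label{prop:frob}
Every integral period $f$ satisfies $\Phi f=pf$.
\end{prop}

\begin{proof}
Let $f=\tr\log u$, where $u$ has trivial class in $K_1(c_0(G,\Z_p))$. Then $\Gamma_G(u)=0$, and Lemma~\ref{lem:Gamma} gives $(1-\Phi/p)f=-c\,[e]$. The sum of all coefficients of $f$ is a period of the trivial group, so it is zero. The operator $\Phi$ preserves this sum. Hence $c=0$.
\end{proof}

\subsection{Construction of a short tower}

\begin{proof}[Proof of Theorem~$\ref{thm:second}$~$(2)$]
Suppose that $G$ has no integral determinant, and put $A=c_0(G,\Z_p)$. By Lemma~\ref{lem:criterion} there is a $1$-unit $u=\prod_s e_{i_sj_s}(a_s)$, with $a_s$ in $A$, such that $\tr_e\log u\neq0$.

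\medskip\noindent\textbf{Step 1.} Reduction to finite support.

Choose $a'_s$ in $\Z[G]$ congruent to $a_s$ modulo $p$, and put $u'=\prod_s e_{i_sj_s}(a'_s)$. Then $u'u^{-1}$ lies in $E(A,pA)$. Hence $u'$ is a $1$-unit and $\tr_e\log u'=\tr_e\log u$.

Let $H$ be the subgroup generated by the supports of the $a'_s$. Then $u'=1+pa$ with $a$ a matrix over $\Z[H]$. The element $f=\tr\log u'$ of $c_0(\Conj(H))$ is an integral period of $H$, and $\nu=v_p(f_e)$ is finite.

\medskip\noindent\textbf{Step 2.} Decay of the period.

Let $r$ bound the word lengths of the elements occurring in $a$. If every element of a class $[g]$ has length greater than $rk$, then $\tr_g(a^m)=0$ for $m\leq k$. Since $v_p(p^m/m)\geq m/2$, we obtain
\begin{equation}\label{eq:decay}
v_p(f_g)>k/2 .
\end{equation}

\medskip\noindent\textbf{Step 3.} Extraction of roots.

Proposition~\ref{prop:frob} for $H$ gives
\[
(p-1)f_e=\sum_{[h]\neq[e],\ h^p=e}f_h,\qquad pf_g=\sum_{[h]\colon[h^p]=[g]}f_h .
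\]
By the first equation and the ultrametric inequality, there is an element $g_1$ of order $p$ with $v_p(f_{g_1})\leq\nu$. By the second, we can choose inductively an element $g_{m+1}$ whose $p$-th power is conjugate to $g_m$ and which satisfies $v_p(f_{g_{m+1}})\leq v_p(f_{g_m})+1$. Thus $v_p(f_{g_m})<\nu+m$ for all $m$.

By \eqref{eq:decay}, the class of $g_m$ contains an element of length at most $2r(\nu+m)$. These representatives form a short $p$-tower in $G$.
\end{proof}

\begin{rem}
The equation $\Phi f=pf$ does not by itself imply $f_e=0$. If $g_1$ has order $p$ and $g_{m+1}^p=g_m$ for all $m$, then
\[
f=\frac{1}{p-1}[e]+\sum_{m\geq1}p^{m-1}[g_m]
\]
is a solution. To obtain an integral determinant for every group one must show that such eigenvectors are never periods, and we have not proved this.
\end{rem}

\begin{thebibliography}{BHM}

\bibitem[BB]{BB} A.~Bartels and M.~Bestvina, \emph{The Farrell--Jones conjecture for mapping class groups}, Invent. Math. \textbf{215} (2019).

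\bibitem[BL]{BL} A.~Bartels and W.~L\"uck, \emph{The Borel conjecture for hyperbolic and CAT(0)-groups}, Ann. of Math. \textbf{175} (2012).

\bibitem[BLR1]{BLR1} A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups}, Invent. Math. \textbf{172} (2008).

\bibitem[BLR2]{BLR2} A.~Bartels, W.~L\"uck and H.~Reich, \emph{On the Farrell--Jones conjecture and its applications}, J. Topol. \textbf{1} (2008).

\bibitem[Ba]{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[BD]{BD} A.~Besser and C.~Deninger, \emph{$p$-adic Mahler measures}, J. Reine Angew. Math. \textbf{517} (1999).

\bibitem[BHM]{BHM} M.~B\"okstedt, W.~C.~Hsiang and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993).

\bibitem[Bu]{Bu} D.~Burghelea, \emph{The cyclic homology of the group rings}, Comment. Math. Helv. \textbf{60} (1985).

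\bibitem[Ca]{Ca} D.~W.~Carter, \emph{Localization in lower algebraic $K$-theory}, Comm. Algebra \textbf{8} (1980).

\bibitem[D1]{D1} C.~Deninger, \emph{$p$-adic entropy and a $p$-adic Fuglede--Kadison determinant}, in: Algebra, Arithmetic, and Geometry~I, Progr. Math. \textbf{269}, Birkh\"auser, 2009; arXiv:math/0608539.

\bibitem[D2]{D2} C.~Deninger, \emph{$p$-adic limits of renormalized logarithmic Euler characteristics}, arXiv:1801.02412.

\bibitem[Ec]{Ec} B.~Eckmann, \emph{Cyclic homology of groups and the Bass conjecture}, Comment. Math. Helv. \textbf{61} (1986).

\bibitem[Ge]{Ge} E.~Getzler, \emph{The odd Chern character in cyclic homology and spectral flow}, Topology \textbf{32} (1993).

\bibitem[Lo]{Lo} J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.

\bibitem[L\"u]{Lu} W.~L\"uck, \emph{Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory}, J. Reine Angew. Math. \textbf{543} (2002).

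\bibitem[LR]{LR} W.~L\"uck and H.~Reich, \emph{Detecting $K$-theory by cyclic homology}, Proc. London Math. Soc. \textbf{93} (2006).

\bibitem[LS]{LS} W.~L\"uck and W.~Steimle, \emph{Splitting the relative assembly map, Nil-terms and involutions}, Ann. K-Theory \textbf{1} (2016).

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[Ol]{Ol} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. \textbf{132}, Cambridge University Press, 1988.

\bibitem[OA]{OA} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[We1]{We1} C.~Wegner, \emph{The $K$-theoretic Farrell--Jones conjecture for CAT(0)-groups}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem[We2]{We2} C.~Wegner, \emph{The Farrell--Jones conjecture for virtually solvable groups}, J. Topol. \textbf{8} (2015).

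\bibitem[Wei]{Wei} C.~A.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. \textbf{145}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
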